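\documentclass[a4paper,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{statement}{Statement}
\newtheorem{algorithm}{Algorithm}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\CS}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\bf Closed-form estimation of reachable \\ and controllability sets \\
for a two-level open quantum system \\ with bounded coherent and incoherent controls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The article studies a qubit with transition frequency $\omega$ and decay rate
$\gamma$, driven by a scalar coherent control of amplitude at most $U$ and by a
bounded incoherent control. Its reachable sets have been estimated numerically
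for bounded controls and described analytically for $U=\infty$. We construct a
solid of revolution, generated by at most three elementary arcs, and prove that
the set reachable from the ground state differs from it by at most
$C\gamma/\omega$ in the Hausdorff metric and in volume. The constant $C$ is
independent of all parameters, including both bounds on the controls, and the
order $\gamma/\omega$ is exact. As $\gamma/\omega\to0$, incoherent control
enlarges the reachable set if and only if $U$ is below an explicit threshold,
approximately $4.94\gamma$. For $\gamma\ll U\ll\omega$, the worst-case error of
state preparation is asymptotically $3\pi^2\gamma/(8U)$. Finite final times,
controllability sets, and a constraint on the coherent control's variations are
also treated.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s1}

Preparation of a prescribed state is a basic task in quantum technologies. For an
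open system, dissipation limits the states that can be prepared, and coherent
control cannot in general compensate for it~\cite{Altafini}. These limits are
described by reachable sets (RSs), which collect the states obtainable from a
given state, and controllability sets (CSs), which collect the states that can be
steered to a given target.

The environment can itself serve as a control. Incoherent control by the spectral
density of a reservoir was proposed in~\cite{PR}, and in~\cite{P11} it was
combined with coherent control to prepare arbitrary density matrices
approximately. For the corresponding two-level model~\cite{MP19}, some special
classes of controls were analyzed in~\cite{MPSteklov}. Morzhin and
Pechen~\cite{MP} estimated the RSs and CSs of this model under constraints on the
controls' magnitudes and variations, by testing the nodes of a grid in the Bloch
ball with stochastic optimization. They observed that the sets depend strongly on
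the constraints. Their estimates concern particular parameter values, and a node
at which the optimization fails is not proved to be unreachable.

The later analytical theory of this model assumes an unbounded coherent control.
Lokutsievskiy and Pechen~\cite{LP} proved that in this case incoherent control
does not change the closure of the all-time RS, and that this set fills the Bloch
ball except for lacunae of size of order $\gamma/\omega$. Minimal times were
estimated in~\cite{LPZ}. Abraamian, Lokutsievskiy and Pechen~\cite{ALP} recently
found the exact boundary, which is a surface of revolution about the control
axis. These works reduce the problem to a plane by arbitrarily strong pulses, and
this reduction is not available under an amplitude bound. For bounded fields,
examples of RSs and time-optimal controls were found
in~\cite{SKJ,Lapert}, with fixed dissipation and with the rotating wave
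approximation built into the model.

This article treats bounded controls analytically, without assuming that
approximation. We construct a set $K$ that depends only on $U/\gamma$ and on the
bound $n_{\max}$ for the incoherent control. The main result,
Statement~\ref{main}, is that the set $\RS_\infty$ of states reachable from the
ground state satisfies
\[
d_H(\RS_\infty,K)\le C\,\frac{\gamma}{\omega}
\qquad\text{for all }\ \omega,\gamma,U>0,\quad n_{\max}\ge0,
\]
where $d_H$ is the Hausdorff distance and $C$ is an absolute constant. Points of
$K$ that are not within $C\gamma/\omega$ of its boundary or its axis are reached
exactly. Thus the precision $\gamma/\omega$, known from~\cite{LP} for $U=\infty$,
is obtained for every amplitude bound. Two consequences have no counterpart for
$U=\infty$. Incoherent control ceases to be redundant below a sharp threshold in
$U/\gamma$. For $\gamma\ll U\ll\omega$, the unreachable layer has thickness of
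order $\gamma/U$, which is much larger than $\gamma/\omega$, and we find its
profile.

Several of our tools are known. Bounding planar RSs by arcs with extreme controls
is classical~\cite{Davydov} and was applied to Bloch equations in~\cite{SKJ}. For
averaging of control systems and the efficiency of resonant square waves,
see~\cite{BM,Chambrion,BP}. Statement~\ref{compare} is a dissipative version of a
standard integration by parts (cf.~\cite{Burgarth}). Averaging alone gives an
error that grows with $U$. We obtain the uniform bound from two further facts:
the averaged dynamics carries the whole Bloch ball into $K$ in finite time when
$U$ is above the threshold, and every point enclosed by a reachable surface is
reachable.

Sections~\ref{s2}--\ref{s4} introduce the system, its dynamics, and the sets
under study. The set $K$ is constructed in Section~\ref{s5}. Section~\ref{s6}
contains the averaging and topological arguments. The estimates are proved in
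Section~\ref{s7}, and Section~\ref{s8} summarizes them and their limitations.

\section{Quantum System. Classes of Controls}\label{s2}

As in~\cite{MP}, the density matrix $\rho(t)\in\mathbb C^{2\times2}$ obeys the
master equation (with $\hbar=1$)
\begin{equation}\label{master}
\dot\rho=-i[H_0+\kappa v(t)\sigma_1,\rho]
+\gamma(n(t)+1)\mathcal D[\sigma^-]\rho+\gamma n(t)\mathcal D[\sigma^+]\rho .
\end{equation}
Here $H_0=\omega\,\mathrm{diag}(0,1)$, the $\sigma_j$ are the Pauli matrices,
$\sigma^-=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)
=(\sigma^+)^\dagger$,
$\mathcal D[\sigma]\rho=\sigma\rho\sigma^\dagger-\frac12\{\sigma^\dagger\sigma,\rho\}$,
$\omega,\gamma>0$, and $\kappa\ne0$. The coherent control $v$ and the incoherent
control $n$ satisfy $|v|\le v_{\max}$ and $0\le n\le n_{\max}$. Put
\[
u=2\kappa v,\qquad U=2|\kappa|v_{\max},\qquad m=n+\tfrac12,\qquad M=n_{\max}+\tfrac12 .
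\]
Admissible controls are measurable functions with
\begin{equation}\label{bounds}
|u(t)|\le U,\qquad \tfrac12\le m(t)\le M .
\end{equation}
Piecewise constant controls on uniform grids with an arbitrary number of steps
are dense among them in $L^1$. Hence all estimates in the Hausdorff metric also
hold for that class.

In Subsection~\ref{s72} we add the constraint
\begin{equation}\label{slew}
|u(t)-u(s)|\le L|t-s| .
\end{equation}
It is the continuous form of the constraint $|v_j-v_{j-1}|\le\delta_{dv}$
of~\cite{MP}. For a grid of step $h$, the corresponding constant is
$L=2|\kappa|\delta_{dv}/h$.

\section{Dynamics in the Bloch Ball and in the Rotating Frame}\label{s3}

We measure time in units of $1/\gamma$, so that $\gamma=1$, and restore $\gamma$
in the results of Section~\ref{s7}. The letter $C$ denotes absolute constants,
which may change from line to line.

Write $\rho=\frac12(\mathbb I+\sum_jx_j\sigma_j)$, with $x$ in the unit ball
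$\BB$. Equation~\eqref{master} becomes~\cite{MP19,MP}
\begin{equation}\label{bloch}
\dot x_1=-mx_1+\omega x_2,\quad
\dot x_2=-\omega x_1-mx_2-ux_3,\quad
\dot x_3=ux_2-2mx_3+1 .
\end{equation}
The ground state is $N=(0,0,1)$. Motion with $u=0$ and $m=1/2$ is called
\emph{free}. Along a free trajectory traced backward from a point of
$\BB\setminus\{N\}$, the distance to the $x_3$-axis does not decrease, and
$|x|\to\infty$.

Let $y=ie^{i\omega t}(x_1+ix_2)$, $z=x_3$, and
$X=(y,z)\in\mathbb C\times\mathbb R$. Then
\begin{equation}\label{rot}
\dot X=(S(\xi)-mD)X+\mathbf e,\qquad S(\xi)(y,z)=(\xi z,-\re\xi^*y),
\end{equation}
where $\xi=ue^{i\omega t}$, $D(y,z)=(y,2z)$, and $\mathbf e=(0,1)$. We also
use~\eqref{rot} with other complex functions $\xi$. The operator $S(\xi)$ is
skew-symmetric and has norm $|\xi|$. Therefore two solutions with the same
controls satisfy
\begin{equation}\label{contract}
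|X(t)-X'(t)|\le e^{-t/2}|X(0)-X'(0)| .
\end{equation}

For any solution of~\eqref{rot}, the pair $(r,z)=(|y|,z)$ solves the \emph{planar
system}
\begin{equation}\label{planar}
(\dot r,\dot z)=f_{m,w}(r,z):=(-mr+wz,\ -wr-2mz+1)
\end{equation}
with $|w|\le|\xi|$. Indeed, take $w=\re(\xi^*y)/|y|$ where $y\ne0$. On the set
where $y=0$ one has $\dot r=0$ almost everywhere, and one can take $w=0$.

Put $\lambda=(r^2+z^2)^{1/2}$, $Q=r^2+2z^2$, and $P=1-\lambda^2$. Then
\begin{equation}\label{purity}
\lambda\dot\lambda=z-mQ,\qquad \dot P\ge(1-z)^2-P,
\end{equation}
and the inequality is an equality for $m=1/2$. In particular, solutions remain
in $\BB$, and $P$ stays positive once it is positive.

For constant $m$ and $w$, the solution $Y=(r,z)^{\mathsf T}$ of~\eqref{planar} is
\begin{equation}\label{arc}
Y(t)=Y_*+e^{-3mt/2}\left[\cos\Omega t\;\mathbb I+\frac{\sin\Omega t}{\Omega}
\begin{pmatrix}m/2&w\\-w&-m/2\end{pmatrix}\right](Y(0)-Y_*),
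\end{equation}
where $\Omega^2=w^2-m^2/4$, with the usual interpretation if $\Omega^2\le0$. It
tends to the equilibrium $Y_*=(w,m)^{\mathsf T}/(w^2+2m^2)$.

\section{Definitions of the Sets to Be Estimated}\label{s4}

\begin{definition}[RSs]
The set $\RS(T,x_0)$ consists of the endpoints $x(T)$ of the solutions
of~\eqref{bloch} with $x(0)=x_0$ and controls satisfying~\eqref{bounds}. The
all-time RS is $\RS_\infty=\bigcup_{T\ge0}\RS(T,N)$. If~\eqref{slew} is also
imposed, the all-time RS is denoted by $\RS_\infty^L$.
\end{definition}

\begin{definition}[CSs]
For a target $\widehat x\in\BB$ and a tolerance $\delta$,
\[
\CS^\delta(T,\widehat x)=\{x_0\in\BB:\ \dist(\widehat x,\RS(T,x_0))\le\delta\}.
\]
\end{definition}

The tolerance plays the role of the threshold in the pointwise estimates
of~\cite{MP}. The \emph{averaged system} is~\eqref{rot} with arbitrary measurable
$\xi$ such that $|\xi|\le2U/\pi$. Its sets, expressed in the coordinates $x$, are
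denoted by $\widetilde\RS(T,x_0)$ and $\widetilde\CS^\delta(T,\widehat x)$.

\section{Construction and Properties of the Estimating Set}\label{s5}

Fix $a>0$ and consider~\eqref{planar} with $|w|\le a$ and $1/2\le m\le M$. Away
from the origin define
\[
p=r/Q,\qquad q=z/Q .
\]
A point is an equilibrium exactly when $(w,m)=(p,q)$, because
\begin{equation}\label{decomp}
f_{m,w}=(q-m)\,(r,2z)+(w-p)\,(z,-r).
\end{equation}

\begin{algorithm}[the generating curve $\Gamma$]\label{alg}
{\rm Each arc below is given by~\eqref{arc}. If its stopping condition is never
met, the arc is followed for infinite time and ends at its equilibrium.

\underline{Step 1}. Start at $(0,1)$ with $(m,w)=(1/2,a)$. Stop at the first time
$t_1>0$ at which $r=0$ or $p=a$. This gives $\Gamma_1$. If it ends on the axis
$r=0$, put $\Gamma=\Gamma_1$ and finish.

\underline{Step 2}. Continue with $(m,w)=(M,a)$ until $q=M$. This gives
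$\Gamma_2$, which may be a single point.

\underline{Step 3}. Continue with $(m,w)=(M,-a)$ until $r=0$. This gives
$\Gamma_3$. Put $\Gamma=\Gamma_1\cup\Gamma_2\cup\Gamma_3$.}
\end{algorithm}

\begin{definition}[estimating set]
Let $E=(0,z_E)$ be the end of $\Gamma$, and let $K^+$ be the closed region
bounded by $\Gamma$ and the segment from $E$ to $(0,1)$. The set $K=K(a,M)$ is
obtained by rotating $K^+$ about the $x_3$-axis.
\end{definition}

\begin{statement}[the planar RS]\label{plane}
\begin{itemize}
\item[(a)] $\Gamma$ is a simple curve, and $r>0$ on it except at its ends. If
$\Gamma=\Gamma_1$, then $z_E\le0$. Otherwise $z_E>0$.
\item[(b)] $K$ is invariant for~\eqref{rot} with $|\xi|\le a$ and $1/2\le m\le M$.
\item[(c)] Every point of $K^+$ is a limit of endpoints of planar trajectories
from $(0,1)$ with piecewise constant controls, where $w$ has at most two jumps.
\end{itemize}
\end{statement}

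\begin{proof}
(a) By~\eqref{purity}, $\lambda\dot\lambda=Q(q-m)$. Differentiating $p$ and $q$
along~\eqref{decomp} gives
\begin{equation}\label{cross}
\dot q\big|_{q=m}=(p-w)\frac{r^3}{Q^2},\qquad
\dot p\big|_{p=w}=(m-q)\frac{r(r^2+6z^2)}{Q^2}.
\end{equation}
We claim that at the interior points of the arcs
\begin{equation}\label{signs}
\Gamma_1:\ p<a,\ q<\tfrac12;\qquad
\Gamma_2:\ p>a,\ q<M;\qquad
\Gamma_3:\ p>0,\ q>M .
\end{equation}

At the beginning of $\Gamma_1$ we have $1-z\sim a^2t^2/2$ and $P\sim a^4t^5/20$.
Thus $\dot P>0$, that is, $q<1/2$. By~\eqref{cross}, $q$ cannot return to $1/2$
while $0<p<a$. If $\Gamma_1$ ends on the axis, then $az_E=\dot r\le0$.

Otherwise $\Gamma_1$ ends at a point with $p=a$ and $q\le1/2\le M$. If $q<M$
there, then~\eqref{cross} shows that $p>a$ on $\Gamma_2$ as long as $q<M$. This
arc cannot arrive at the origin. Indeed, arrival at a time $t_0$ would give
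$z\sim t-t_0$ and $r\sim a(t-t_0)^2/2$, so that $p\to a/4$. Hence $r\ge aQ>0$ on
$\Gamma_2$.

On $\Gamma_3$, formula~\eqref{cross} gives $q>M$ as long as $r>0$. So $\lambda$
increases, and $z\ge M\lambda^2$ is bounded away from zero. Since
$\dot r\le-az$, the axis is reached in finite time, with $z_E>0$. Also $z_E<1$,
since $P>0$. This proves~\eqref{signs}.

The radius $\lambda$ strictly decreases on $\Gamma_1\cup\Gamma_2$, where
$q\le M$, and strictly increases on $\Gamma_3$, where $q>M$. Therefore $\Gamma$
is simple.

(b) The curve $\Gamma$ and its mirror image in the axis bound a closed Jordan
region $K^s$ in the unit disc. Since $\Gamma$ leaves the top point $(0,1)$ in the
direction of increasing $r$, the region lies to the right of $\Gamma$.
From~\eqref{decomp},
\begin{equation}\label{det}
\det(f_{m,w},f_{m',w'})=Q\,\big[(m'-m)(p-w)+(w-w')(q-m)\big].
\end{equation}
Let $(m,w)$ be the control of one of the arcs, and let $|w'|<a$ and
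$1/2\le m'\le M$. By~\eqref{signs}, the first term in the brackets is nonpositive
and the second is negative. So $f_{m',w'}$ points strictly into $K^s$ at the
interior points of the arcs. The symmetry $(r,w)\mapsto(-r,-w)$ gives the same on
their mirror images.

Consequently an orbit of $f_{m',w'}$ that starts inside $K^s$ and avoids the
finitely many ends of the arcs stays in $K^s$. The initial points of such orbits
are dense in $K^s$, so $K^s$ is invariant for $f_{m',w'}$. Concatenation and
approximation in $L^1$ extend the invariance to all admissible planar controls.
Now (b) follows because $(|y|,z)$ solves~\eqref{planar}.

(c) By~\eqref{contract}, truncating the infinite-time arcs at large times changes
the subsequent motion arbitrarily little. This proves (c) for the points of
$\Gamma$, with at most one jump of $w$. The backward free trajectory of any other
point of $K^+$ is unbounded and therefore meets $\Gamma$. It remains to append
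one free arc.
\end{proof}

\begin{statement}[threshold]\label{thr}
Let $a_c$ be the unique root in $(1/4,\infty)$ of
\begin{equation}\label{ac}
\ln a=\frac{3}{\sqrt{16a^2-1}}\left(\frac{3\pi}{2}+\arcsin\frac1{4a}\right);
\end{equation}
it satisfies $3.14<a_c<3.15$. If $a\ge a_c$, then $\Gamma=\Gamma_1$, and $K$ does
not depend on $M$. If $a>a_c$, the origin is an interior point of $K$. If
$a<a_c$, then $0\notin K$, and $K$ grows strictly with $M$.
\end{statement}

\begin{proof}
Continue the trajectory of Step~1 to all $t\ge0$. If $r$ has a positive zero,
then $z\le0$ at the first such zero. This point belongs to $K^s$, so $z_E\le0$
and $\Gamma=\Gamma_1$. The converse is obvious.

Eliminating $z$ gives
\[
\ddot r+\tfrac32\dot r+(a^2+\tfrac12)r=a,\qquad
\dot r=ae^{-3t/4}\Big(\cos\Omega t+\frac{\sin\Omega t}{4\Omega}\Big),\qquad
\Omega^2=a^2-\tfrac1{16}.
\]
For $a\le1/4$ we have $\dot r>0$ at all times. For $a>1/4$ put
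$\vartheta=\arcsin\frac1{4a}$. Then $\Omega=a\cos\vartheta$ and
$\dot r=ae^{-3t/4}\cos(\Omega t-\vartheta)/\cos\vartheta$. The local minima of
$r$ occur at $\Omega t=3\pi/2+\vartheta+2\pi k$, $k\ge0$. At these times
$\ddot r=a^2e^{-3t/4}$, so
\[
(a^2+\tfrac12)\,r=a\,(1-ae^{-3t/4}).
\]
The first minimum is the lowest one. It is nonpositive exactly when the left side
of~\eqref{ac} is at least the right side. The left side increases with $a$ and
the right side decreases, and substituting $3.14$ and $3.15$ locates the root.
For $a>a_c$ the first zero of $r$ is simple, so $z_E<0$.

Let $a<a_c$. Then $z_E>0$, so $0\notin K$. For $M'>M$,
Statement~\ref{plane}(b,c) gives $K(a,M)\subset K(a,M')$. By~\eqref{det}, the
field $f_{M',-a}$ points out of the smaller set along its arc $\Gamma_3$, so the
inclusion is strict.
\end{proof}

\begin{statement}[absorption and large amplitudes]\label{absorb}
\begin{itemize}
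\item[(a)] If $a\ge a_c$, every solution of~\eqref{rot} with $|\xi|\le a$ and
$X(0)\in\BB$ lies in $K$ for $t\ge t_1$.
\item[(b)] Let $a\ge16$, and let $\theta\in[0,\pi]$ be the polar angle measured
from $N$. Then $t_1\le C/a$ and $K=\{|x|\le\Lambda(\theta)\}$, where $\Lambda$ is
decreasing, $|\Lambda'|\le C/a$, and
\begin{equation}\label{profile}
\Lambda(\theta)=1-\frac1{2a}\Big(\frac{3\theta}2-2\sin\theta+\frac{\sin2\theta}4\Big)+O(a^{-2}).
\end{equation}
\end{itemize}
\end{statement}

\begin{proof}
(a) Let $P_\Gamma(\sigma)$ and $z_\Gamma(\sigma)$ be the values of $P$ and $z$ on
$\Gamma=\Gamma_1$ at time $\sigma$. By~\eqref{signs}, $\dot P_\Gamma>0$ on
$(0,t_1)$. Hence $K$ contains the closed ball of radius $|z_E|$, and each
half-circle with radius in $(|z_E|,1)$ meets $\Gamma$ once. The part of this
half-circle above the intersection point lies in $K^+$.

Suppose that $X(t_1)\notin K$. By invariance, $X(t)\notin K$ on $[0,t_1]$. Then
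$z(t)<1$, and~\eqref{purity} gives $P(t)>0$ for $t>0$. So we can define
$\sigma(t)\in(0,t_1)$ by $P_\Gamma(\sigma(t))=P(t)$, and we have
$z(t)<z_\Gamma(\sigma(t))$. Therefore
\[
\dot P\ge(1-z)^2-P\ge(1-z_\Gamma(\sigma))^2-P_\Gamma(\sigma)=\dot P_\Gamma(\sigma).
\]
This means that $\dot\sigma\ge1$, so $\sigma(t_1)\ge t_1$, a contradiction.

(b) On $\Gamma_1$ we have $|\dot\lambda|\le2$ and
$\dot\theta=a+\frac12\sin\theta\cos\theta-\lambda^{-1}\sin\theta$. For $t\le1/4$
this gives $\lambda\ge1/2$ and $|\dot\theta-a|\le3$. Thus $\theta$ increases to
$\pi$ in time $t_1\le\pi/(a-3)<1/4$, and $|\Lambda'|\le2/(a-3)$. In particular
$\lambda=1+O(1/a)$. By~\eqref{purity},
$dP/d\theta=(1-\cos\theta)^2/a+O(a^{-2})$, and integration
gives~\eqref{profile}.
\end{proof}

\section{Using Averaging and the Winding Number}\label{s6}

In this section $a=2U/\pi$.

\begin{statement}[comparison of trajectories]\label{compare}
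Let $X$ and $\widetilde X$ solve~\eqref{rot} with the same initial point in
$\BB$, the same $m$, and controls $\xi$ and $\widetilde\xi$ bounded by $U$.
Suppose that $G(t)=\int_0^t(\xi-\widetilde\xi)\,ds$ satisfies $|G|\le\eta$. Then
\[
|X(t)-\widetilde X(t)|\le\eta\,\big(4+2U\min\{t,2\}\big).
\]
\end{statement}

\begin{proof}
The function $Z=X-\widetilde X-S(G)\widetilde X$ vanishes at $t=0$ and satisfies
\[
\dot Z=(S(\xi)-mD)Z+\big(S(\xi)S(G)-S(G)S(\widetilde\xi)-m[D,S(G)]\big)\widetilde X-S(G)\mathbf e .
\]
Since $\|[D,S(G)]\|=|G|$ and $1\le2m$, we obtain
$\frac{d}{dt}|Z|\le-m|Z|+\eta(2U+3m)$. As $m\ge1/2$, it follows that
$|Z|\le\eta(3+2U\min\{t,2\})$. Finally, $|X-\widetilde X|\le|Z|+\eta$.
\end{proof}

This bound does not involve $M$. We call $\sup|G|$ the \emph{defect} of the pair
$\xi,\widetilde\xi$.

\begin{statement}[averaged and resonant controls]\label{res}
\begin{itemize}
\item[(a)] For every $u$ with $|u|\le U$ there is $\widetilde\xi$ with
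$|\widetilde\xi|\le a$ such that the pair $ue^{i\omega t},\widetilde\xi$ has
defect at most $\pi U/\omega$. Conversely, such a $u$ exists for every such
$\widetilde\xi$.
\item[(b)] Let $w$ be piecewise constant on $[0,t]$ with $k$ jumps, and let
$|w|\le a$. Put
\begin{equation}\label{square}
u(s)=\frac\pi2\,w(s)\sgn\cos(\omega(s-t)-\varphi),\qquad
\widetilde\xi(s)=w(s)e^{i(\varphi+\omega t)} .
\end{equation}
Then the pair $ue^{i\omega s},\widetilde\xi$ has defect at most
$(k+1)\pi U/\omega$.
\end{itemize}
\end{statement}

\begin{proof}
On any interval of length $\pi/\omega$, the mean of $|\cos(\omega s-\alpha)|$ is
$2/\pi$, and the mean of $e^{i\omega s}\sgn\cos(\omega s-\alpha)$ is
$2e^{i\alpha}/\pi$. If a function bounded by $2U$ has zero mean on such an
interval, then its integral over any initial part of the interval is at most
$\pi U/\omega$ in modulus. Applying this on each interval where $w$ is constant
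proves (b).

For (a), extend the controls by zero and divide the time axis into intervals of
length $\pi/\omega$. On each of them take for $\widetilde\xi$ the mean of
$ue^{i\omega s}$, whose modulus is at most $a$. Conversely, if $\widetilde\xi$
has mean $ce^{i\alpha}$ with $0\le c\le a$ on such an interval, take
$u=\frac\pi2c\sgn\cos(\omega s-\alpha)$ there.
\end{proof}

Let $(r,z)$ be the planar trajectory from $(0,1)$ with controls $(m,w)$. The
control $\widetilde\xi$ in~\eqref{square} produces
$\widetilde X=(re^{i(\varphi+\omega t)},z)$. In the coordinates $x$, its endpoint
is
\begin{equation}\label{endpoint}
x_1+ix_2=-ir(t)e^{i\varphi},\qquad x_3=z(t).
\end{equation}
Thus the phase $\varphi$ selects the final azimuth.

\begin{statement}[enclosed points are reachable]\label{fill}
Let $(r(t),z(t))$, $0\le t\le T$, be a continuous path along $\Gamma$ from
$(0,1)$ to $E$, and let $F_0(t,\varphi)\in\partial K$ be given
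by~\eqref{endpoint}. Let $F_s$, $0\le s\le1$, be a homotopy in $\mathbb R^3$ such
that $F_s(0,\varphi)=N$ and $F_1$ takes values in $\RS_\infty$. Call the set of
all points $F_s(T,\varphi)$ the \emph{cap}. If $x\in K$ is not in the image of
the homotopy, and the backward free trajectory of $x$ misses the cap, then
$x\in\RS_\infty$.
\end{statement}

\begin{proof}
The point $F_0(T,\varphi)$ does not depend on $\varphi$. Hence $F_1$ and the cap
together form a map of the two-dimensional sphere. It is homotopic to $F_0$ in
$\mathbb R^3\setminus\{x\}$, so its winding number about $x$ is $\pm1$. The
winding number is locally constant off the image of this map and vanishes near
infinity. Therefore the backward free trajectory of $x$ meets the image. It
misses the cap, so it meets the image of $F_1$. From that point of $\RS_\infty$,
free motion leads to $x$.
\end{proof}

\section{Analytical Results}\label{s7}

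\subsection{Constraints on Magnitudes Only}\label{s71}

\begin{statement}[main result]\label{main}
There are absolute constants $C$ and $a_0$ with the following property. Let
$\omega,\gamma,U>0$ and $n_{\max}\ge0$ be arbitrary, and put
\[
a=\frac{2U}{\pi\gamma},\qquad K=K\big(a,n_{\max}+\tfrac12\big),\qquad
\Delta=C\,\frac\gamma\omega .
\]
\begin{itemize}
\item[(a)] Every point of $\RS_\infty$ lies within $\Delta$ of $K$.
\item[(b)] Every point of $K$ farther than $\Delta$ from $\partial K$ and from
the $x_3$-axis is reached exactly from $N$ by piecewise constant controls. For
$a>a_0$ the condition on the axis can be omitted.
\item[(c)] $d_H(\RS_\infty,K)\le\Delta$ and
$\vol(\RS_\infty\,\triangle\,K)\le\Delta$.
\item[(d)] For any fixed $a$ and $n_{\max}$ there is $c>0$ such that
$d_H(\RS_\infty,K)\ge c\gamma/\omega$ for all sufficiently small $\gamma/\omega$.
\end{itemize}
\end{statement}

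\begin{proof}
Put $\gamma=1$ and $\varepsilon=U/\omega$. In Case~2 we choose a large constant
$a_0\ge16$ and then a small constant $\varepsilon_0$. Assertions (a)--(c) are
trivial for $\Delta\ge5$, so we may assume that $\omega$ exceeds any given
absolute constant.

{\bf Case 1: $a\le a_0$.} Here $U\le C$, so the errors given by
Statements~\ref{compare} and~\ref{res} are at most $C/\omega$. Assertion (a)
follows from Statements~\ref{res}(a) and~\ref{plane}(b). By
Statements~\ref{plane}(c) and~\ref{res}(b), every point of $K$ lies within
$C/\omega$ of $\RS_\infty$. This proves the bound on $d_H$.

Take the planar control of Algorithm~\ref{alg}, with its infinite-time arcs
truncated at large times. Its trajectory, defined on some interval $[0,T]$, stays
within $1/\omega$ of a continuous path along $\Gamma$ from $(0,1)$ to $E$. Let
$F_0$ be defined by this path. Let $F_1(t,\varphi)$ be the state reached from $N$
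at time $t$ under the control~\eqref{square} and the same $m$. The map $F_1$ is
continuous, because the control depends continuously on $(t,\varphi)$ in $L^1$.
Moreover, $|F_1-F_0|\le C/\omega$.

The linear homotopy between $F_0$ and $F_1$ stays within $C/\omega$ of
$\partial K$, and its cap lies within $C/\omega$ of the axis. Backward free
motion does not decrease the distance to the axis, so Statement~\ref{fill}
gives~(b).

On an arc with constant $(m,w)$ the speed is at most $(1+2m+a)e^{-mt}$. Hence the
length of $\Gamma$ is at most $3(4+2a)\le C$. The volume bound now follows from
(a) and (b).

{\bf Case 2: $a>a_0$ and $\varepsilon\le\varepsilon_0$.} Note that
$\varepsilon/a=\pi/(2\omega)$. Define the \emph{depth} of a point by
$d(x)=\Lambda(\theta)-|x|$, with $d(0)=\Lambda(\pi)$. We take $a_0$ so large that
$\Lambda\ge7/8$.

\underline{Step 1} (error in depth). Consider two trajectories as in
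Statement~\ref{compare} on an interval of length at most $t_1\le C/a$. Assume
that the defect is at most $\pi\varepsilon$, that $\int m\,dt\le C/a$, and that
one of the endpoints has norm at least $7/8$. Then
$|X-\widetilde X|\le C\varepsilon$ throughout the interval. The function
$2z-2mQ$, which equals $\frac{d}{dt}|X|^2$, is $12m$-Lipschitz in $\BB$. So at
the final time
\[
\big||X|^2-|\widetilde X|^2\big|\le C\varepsilon\int m\,dt\le C\varepsilon/a\le C/\omega .
\]
The directions of the endpoints differ by at most $C\varepsilon$, and
$|\Lambda'|\le C/a$. Join the endpoints by interpolating the radius linearly and
the direction along the shortest arc. We conclude that \emph{the depth varies by
at most $C/\omega$ along this path}.

\underline{Step 2} (outer estimate). Let $x(\cdot)$ be any admissible trajectory
in $\BB$ with $x(T)\notin K$ and $T\ge t_1$. Then $|x(T)|\ge1-C/a$. The
inequality $\dot\lambda\le1-m\lambda$ gives
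\[
|x(T)|\le\exp\Big(-\int_{T-t_1}^Tm\,dt\Big)+t_1 ,
\]
so $\int_{T-t_1}^Tm\,dt\le C/a$ if $a_0$ is large. On $[T-t_1,T]$, compare the
trajectory with the averaged one from Statement~\ref{res}(a). By
Statement~\ref{absorb}(a), the averaged trajectory ends in $K$. Step~1 yields
$d(x(T))\ge-C/\omega$. For trajectories starting at $N$, the condition $T\ge t_1$
can be met by first waiting at $N$. This proves (a).

\underline{Step 3} (inner estimate away from the axis). Define $F_0$ and $F_1$ as
in Case~1, with $T=t_1$, $w=a$, and $m=1/2$. Join them by the interpolation of
Step~1. For an absolute constant $C_1$, this homotopy lies in
$\{|d|\le C_1/\omega\}$, and its cap lies in
$\{r\le C_1\varepsilon,\ z\le-3/4\}$. By Statement~\ref{fill}, a point with
$d>C_1/\omega$ is reachable if its backward free trajectory misses the cap. In
particular,
\begin{equation}\label{offaxis}
\{d>C_1/\omega,\ r>C_1\varepsilon\}\subset\RS_\infty .
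\end{equation}

\underline{Step 4} (inner estimate near the axis). Fix an integer $j>8C_1$. Let
$d(x)>C_2/\omega$, where $C_2>C_1+2\pi j$ is specified below. The constant
$\varepsilon_0$ is chosen after $j$ and $C_2$. By Step~3 we may suppose that the
backward free trajectory of $x$ meets the cap. Until then it stays in
$\{r\le C_1\varepsilon\}$. So it contains a point $x'$ with
\[
r\le C_1\varepsilon,\qquad z\le-1/2,\qquad d>C_2/\omega .
\]
Indeed, take $x'=x$ if $x_3\le-1/2$. Otherwise take the point with $z=-1/2$,
whose depth is at least $1/4>C_2/\omega$. It suffices to reach $x'$.

Solve the system backward from $x'$ on an interval $[0,\tau]$, where
$\tau=\pi j/\omega$, with $m=1/2$ and $u=U\sgn\cos\omega t$. Denote the resulting
initial point by $x''$. Since $|\dot\lambda|\le2$ and $C_2>2\pi j$, this solution
stays in $\BB$. Since $|\dot X|\le2U$, it moves by at most
$2\pi j\varepsilon\le1/4$ in the rotating frame. Thus $z\le-1/4$ throughout. The
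radius changes by at most $2\tau$, and the polar angle by at most
$8\pi j\varepsilon$. Hence the depth changes by at most $Cj/\omega$, and we fix
$C_2$ so that $d(x'')>C_1/\omega$. Furthermore,
\[
|\re y(\tau)-\re y(0)|
=\Big|\int_0^\tau\big(U|\cos\omega t|\,z-\tfrac12\re y\big)dt\Big|
\ge\frac{j\varepsilon}2-\frac{j\varepsilon}a\ge\frac{j\varepsilon}4 .
\]
Therefore $r(x'')\ge j\varepsilon/4-C_1\varepsilon>C_1\varepsilon$.
By~\eqref{offaxis} the point $x''$ is reachable, and so are $x'$ and $x$.

We have shown that
$\{d>C_2/\omega\}\subset\RS_\infty\subset\{d\ge-C/\omega\}$, which implies
(a)--(c).

{\bf Case 3: $a>a_0$ and $\varepsilon>\varepsilon_0$.} Since $\omega$ is large,
Case~2 applies to the smaller amplitude bound $\varepsilon_0\omega$. Together
with~\eqref{profile}, it shows that $\RS_\infty$ contains the ball of radius
$1-C/\omega$. So does $K$, because $a>2\varepsilon_0\omega/\pi$. Both sets lie in
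$\BB$, and (a)--(c) follow.

{\bf Proof of (d).} Fix an interior point $Y=(r,z)$ of the arc $\Gamma_1$. Start
from $x=(0,-r,z)\in K$, so that $y(0)=r$. Apply $u=U$ and $m=1/2$ for the time
$\tau=1/(2\omega)$. The planar projection of the endpoint is
\[
Y+\tau f_{1/2,w'}(Y)+O(\omega^{-2}),\qquad w'=2U\sin\tfrac12>a ,
\]
where the remainder may depend on $a$. By~\eqref{signs} and~\eqref{det}, the
vector $f_{1/2,w'}(Y)$ points strictly out of $K^+$. So for some $c>0$ and all
large $\omega$, the endpoint is at distance at least $2c/\omega$ from $K$.

Put $\delta=d_H(\RS_\infty,K)$. Apply the same control to a point of the closure
of $\RS_\infty$ within $\delta$ of $x$. The result lies in this closure, hence
within $\delta$ of $K$. By~\eqref{contract}, it also lies within $\delta$ of the
previous endpoint. Thus $2\delta\ge2c/\omega$.
\end{proof}

\begin{statement}[dependence on the bounds]\label{conseq}
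\begin{itemize}
\item[(a)] Uniformly in $n_{\max}$,
\begin{align*}
\max_{x\in\BB}\dist(x,\RS_\infty)&=\frac{3\pi^2}{8}\,\frac\gamma U
+O\Big(\frac{\gamma^2}{U^2}+\frac\gamma\omega\Big),\\
\frac{\vol\RS_\infty}{\vol\BB}&=1-\frac{3\pi^2}{16}\,\frac\gamma U
+O\Big(\frac{\gamma^2}{U^2}+\frac\gamma\omega\Big).
\end{align*}
\item[(b)] Let $U_c=\pi a_c\gamma/2\approx4.94\gamma$. If $U\ge U_c$, the sets
$\RS_\infty$ for any two values of $n_{\max}$ are within $C\gamma/\omega$ of each
other. If $U<U_c$, then for fixed $U/\gamma$ and two fixed distinct values of
$n_{\max}$, their Hausdorff distance has a positive limit as $\gamma/\omega\to0$.
\item[(c)] Fix $U/\gamma$ and $n_{\max}$, and let $\gamma/\omega$ be sufficiently
small. The completely mixed state is exactly reachable from $N$ if $U>U_c$. It is
not in the closure of $\RS_\infty$ if $U<U_c$.
\end{itemize}
\end{statement}

\begin{proof}
(a) For $a<16$ the claim is trivial. For $a\ge16$ we replace $\RS_\infty$ by $K$,
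using Statement~\ref{main}(c). Every point of $\BB$ lies within
$1-\Lambda(\pi)=3\pi/(4a)+O(a^{-2})$ of $K$. A point of $K$ nearest to the south
pole has $\pi-\theta=O(1/a)$. Its distance from the pole is therefore at least
$1-\Lambda(\theta)=1-\Lambda(\pi)+O(a^{-2})$. By~\eqref{profile}, the volume
fraction of $K$ is
$\frac12\int_0^\pi\Lambda^3\sin\theta\,d\theta=1-3\pi/(8a)+O(a^{-2})$.

Assertion (b) and the last claim of (c) follow from Statements~\ref{thr}
and~\ref{main}(c). Now let $a>a_c$ and $\gamma=1$. Solve~\eqref{planar} backward
from the origin with $(m,w)=(1/2,a)$ for a small fixed time $s$. We obtain a
point with $r\sim as^2/2>0$, whose circle of rotation lies in the interior of
$K$. By Statements~\ref{compare} and~\ref{res}(b), the control~\eqref{square}
takes a point of this circle to within $O(1/\omega)$ of the origin. The flow map
is affine, and its inverse is $e^s$-Lipschitz. So some point within $O(1/\omega)$
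of the circle is taken exactly to the origin. For large $\omega$ this point is
reachable by Statement~\ref{main}(b).
\end{proof}

Since $|\xi|\le U$ in~\eqref{rot}, Statement~\ref{plane}(b) also gives the
inclusion $\RS_\infty\subset K(U/\gamma,M)$, which holds for every $\omega$
without an error term. For example, the smallest amplitude bound used
in~\cite{MP} has $U/\gamma=2<a_c$. For this bound the completely mixed state
cannot be approached from $N$, whatever the final time and the finite value of
$n_{\max}$.

\begin{statement}[finite final times and CSs]\label{finite}
Let $x_0,\widehat x\in\BB$ and $T\ge0$, and let $K$ be as in
Statement~\ref{main}.
\begin{itemize}
\item[(a)] With $\Delta_T=\frac{\pi U}{\omega}\big(4+2U\min\{T,2/\gamma\}\big)$,
\begin{gather*}
d_H\big(\RS(T,x_0),\widetilde\RS(T,x_0)\big)\le\Delta_T,\\
\widetilde\CS^{\delta-\Delta_T}(T,\widehat x)\subset\CS^\delta(T,\widehat x)
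\subset\widetilde\CS^{\delta+\Delta_T}(T,\widehat x).
\end{gather*}
\item[(b)] With $\Delta'=C\gamma/\omega+2e^{-\gamma T/2}$, one has
$d_H(\RS(T,x_0),K)\le\Delta'$. Consequently $\CS^\delta(T,\widehat x)=\BB$ if
$\dist(\widehat x,K)\le\delta-\Delta'$, and $\CS^\delta(T,\widehat x)$ is empty
if $\dist(\widehat x,K)>\delta+\Delta'$.
\item[(c)] If $U\ge U_c$ and $T\ge t_1/\gamma$, then $\RS(T,x_0)$ lies within
$C\gamma/\omega$ of $K$. In this case $\CS^\delta(T,\widehat x)$ is empty as soon
as $\dist(\widehat x,K)>\delta+C\gamma/\omega$.
\end{itemize}
\end{statement}

\begin{proof}
Assertion (a) follows from Statements~\ref{compare} and~\ref{res}(a).

For (b), note that every point of $\RS_\infty$ belongs to $\RS(T,x')$ for some
$x'\in\BB$, since one may first wait at $N$. By~\eqref{contract}, it lies within
$2e^{-\gamma T/2}$ of $\RS(T,x_0)$. Conversely, $\RS(T,x_0)$ lies within the same
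distance of $\RS(T,N)\subset\RS_\infty$. It remains to apply
Statement~\ref{main}(c).

For (c) we use the three cases in the proof of Statement~\ref{main}. In Case~1,
combine (a) with Statement~\ref{absorb}(a). In Case~2 the claim is Step~2. In
Case~3 the whole ball lies within $C\gamma/\omega$ of $K$.
\end{proof}

\subsection{Constraints on Magnitudes and Variations}\label{s72}

The constraint~\eqref{slew} leads to the same family of sets, with a smaller
value of the parameter $a$.

\begin{statement}[bounded rate of variation]\label{var}
For $L>0$ put
\[
\beta=\min\Big\{\frac{\omega U}{L},\frac\pi2\Big\},\qquad
W=\frac{2L}{\pi\omega}\sin\beta .
\]
Then
\[
d_H\big(\RS_\infty^L,\ K(W/\gamma,M)\big)\le C\,\frac U\omega\Big(1+\frac U\gamma\Big).
\]
\end{statement}

\begin{proof}
Let $\gamma=1$. Since $(U-L\beta/\omega)\cos\beta=0$, we have
\begin{equation}\label{W}
W=\frac2\pi\Big[U\cos\beta+\frac L\omega(\sin\beta-\beta\cos\beta)\Big]\le\frac{2U}\pi .
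\end{equation}

{\bf Inner estimate.} Let $b$ be the odd function with $b(\psi+\pi)=-b(\psi)$
that equals $\min\{U,L\psi/\omega\}$ on $[0,\pi/2]$. By~\eqref{W}, the mean of
$b(\psi)e^{i\psi}$ over any interval of length $\pi$ is $iW$. Take a planar
control $w$ from Statement~\ref{plane}(c) with $a=W$, and any phase $\alpha$.
Postpone each jump of $w$ to the next zero of $b(\omega s-\alpha)$, and call the
result $w'$. Then $u(s)=w'(s)b(\omega s-\alpha)/W$ satisfies~\eqref{bounds}
and~\eqref{slew}.

We have $\int|w-w'|\,ds\le CU/\omega$. So, as in Statement~\ref{res}(b), the pair
$ue^{i\omega s},\,iwe^{i\alpha}$ has defect at most $CU/\omega$. The phase
$\alpha$ selects the final azimuth. By Statement~\ref{compare}, every point of
$K(W,M)$ lies within the required distance of $\RS_\infty^L$.

{\bf Outer estimate.} Let $u$ satisfy~\eqref{bounds} and~\eqref{slew} on $[0,T]$,
and put $\xi=ue^{i\omega t}$. By Statements~\ref{plane}(b) and~\ref{compare}, it
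suffices to find $\widetilde\xi$ with $|\widetilde\xi|\le W$ and defect at most
$CU/\omega$.

The defect is the supremum of $\re\int\nu^*G\,dt$ over the unit ball of functions
$\nu\in L^1$. This expression is affine and continuous in each of $\nu$ and
$\widetilde\xi$, where $\widetilde\xi$ ranges over a convex weak$^*$ compact set.
The minimax theorem~\cite{Sion} therefore allows us to interchange the minimum
and the supremum. With $\phi(t)=\int_t^T\nu\,ds$, the least defect equals
\begin{equation}\label{dual}
\sup_{\|\nu\|_1\le1}\int_0^T\big(\re\phi^*\xi-W|\phi|\big)\,dt .
\end{equation}
By approximation, it is enough to bound this integral for smooth, nowhere
vanishing complex functions $\phi$ with $|\phi|\le2$ and $\int|\dot\phi|\,dt\le2$.

Write $i\phi^*e^{i\omega t}=Ae^{i\psi}$ with $A=|\phi|$. Then
$\re\phi^*\xi=uA\sin\psi$, $|\dot A|\le|\dot\phi|$, and
$A|\dot\psi-\omega|\le|\dot\phi|$. For any continuous, piecewise $C^1$, periodic
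function $H$, it follows that almost everywhere
\begin{equation}\label{chain}
\Big|\frac d{dt}\big(AH(\psi)\big)-\omega AH'(\psi)\Big|
\le(\|H\|_\infty+\|H'\|_\infty)\,|\dot\phi| .
\end{equation}
Define $\chi(\psi)=\cos\beta-\cos\psi$ for $|\psi|\le\beta$ and $\chi(\psi)=0$
for $\beta\le|\psi|\le\pi/2$, and extend it by $\chi(\psi+\pi)=-\chi(\psi)$. Put
\[
g=\sin\psi-\chi',\qquad k=U|g|+\frac L\omega|\chi| .
\]
Then $0\le k\le U$, and the mean of $k$ equals $W$ by~\eqref{W}.
Apply~\eqref{chain} with $H=\chi$ and integrate by parts. Since $|u|\le U$ and
$|\dot u|\le L$, we obtain
\begin{align*}
\int uA\sin\psi\,dt
&\le\int\Big(uAg(\psi)-\frac1\omega\dot uA\chi(\psi)\Big)dt+\frac{CU}\omega\\
&\le\int Ak(\psi)\,dt+\frac{CU}\omega .
\end{align*}
Next apply~\eqref{chain} to a periodic primitive of $k-W$ bounded by $2\pi U$.
This gives $\int A(k(\psi)-W)\,dt\le CU/\omega$. Hence~\eqref{dual} is at most
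$CU/\omega$, for every $T$.
\end{proof}

As $L\to\infty$, the effective amplitude $W$ tends to $2U/\pi$. For
$L\le2\omega U/\pi$ it equals $2L/(\pi\omega)$, so in this range increasing $U$
does not change the estimating set.

Statement~\ref{var} extends to the grid constraint of~\cite{MP}. Sampling and
linear interpolation map the class~\eqref{slew} and the grid class into each
other, and they change $u$ by at most $Lh$. A uniform change of $u$ by $Lh$ moves
a trajectory of~\eqref{rot} by at most $2Lh/\gamma$. So the estimate holds for
the states visited under grid controls $v$, with the additional error
$2Lh/\gamma$.

\section{Conclusions}\label{s8}

For a two-level open system with bounded coherent and incoherent controls, we
have described the all-time RS by an explicit solid of revolution. The error has
the exact order $\gamma/\omega$, and its upper bound is uniform in both bounds on
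the controls. The results give an analytical form to dependences that were
observed numerically in~\cite{MP}: (a)~up to this error, the RS is determined by
$U/\gamma$ and $n_{\max}$; (b)~in the limit $\gamma/\omega\to0$, incoherent
control enlarges it exactly when $U<U_c$; (c)~for $\gamma\ll U\ll\omega$, the
unreachable fraction of the Bloch ball is asymptotically $3\pi^2\gamma/(16U)$;
(d)~a bound on the coherent control's rate of variation acts through one explicit
effective amplitude; (e)~for large final times, a CS is either the whole ball or
empty, except for targets in a thin layer.

The results have three limitations. The constant $C$ has not been evaluated,
although the error in Statement~\ref{finite}(a) is explicit. When $U$ is of order
$\omega$ or larger, the unreachable layer is no thicker than our error, so its
shape is not resolved; for $U=\infty$ that shape is given in~\cite{ALP}. For
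final times of order $1/\gamma$ or less, we have a reduction to the averaged
system and outer estimates, but no closed form for the whole RS.

\begin{thebibliography}{99}

\bibitem{Altafini} C.~Altafini, ``Controllability properties for finite
dimensional quantum Markovian master equations'', J.~Math. Phys. {\bf 44}, 2357
(2003).

\bibitem{PR} A.~Pechen and H.~Rabitz, ``Teaching the environment to control
quantum systems'', Phys. Rev.~A {\bf 73}, 062102 (2006).

\bibitem{P11} A.~Pechen, ``Engineering arbitrary pure and mixed quantum states'',
Phys. Rev.~A {\bf 84}, 042106 (2011).

\bibitem{MP19} O.~V.~Morzhin and A.~N.~Pechen, ``Minimal time generation of
density matrices for a two-level quantum system driven by coherent and incoherent
controls'', arXiv:1909.09400.

\bibitem{MPSteklov} O.~V.~Morzhin and A.~N.~Pechen, ``On reachable and
controllability sets for minimum-time control of an open two-level quantum
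system'', Proc. Steklov Inst. Math. {\bf 313}, 149 (2021).

\bibitem{MP} O.~V.~Morzhin and A.~N.~Pechen, ``Numerical estimation of reachable
and controllability sets for a two-level open quantum system driven by coherent
and incoherent controls'', AIP Conf. Proc. {\bf 2362}, 060003 (2021);
arXiv:2106.10146.

\bibitem{LP} L.~Lokutsievskiy and A.~Pechen, ``Reachable sets for two-level open
quantum systems driven by coherent and incoherent controls'', J.~Phys.~A
{\bf 54}, 395304 (2021); arXiv:2109.04384.

\bibitem{LPZ} L.~V.~Lokutsievskiy, A.~N.~Pechen, and M.~I.~Zelikin,
``Time-optimal state transfer for an open qubit'', arXiv:2401.10099.

\bibitem{ALP} D.~A.~Abraamian, L.~V.~Lokutsievskiy, and A.~N.~Pechen,
``Fundamental limits on state preparation for an open qubit'', arXiv:2607.04320.

\bibitem{SKJ} D.~Sugny, C.~Kontz, and H.~R.~Jauslin, ``Time-optimal control of a
two-level dissipative quantum system'', Phys. Rev.~A {\bf 76}, 023419 (2007);
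arXiv:0708.3794.

\bibitem{Lapert} M.~Lapert, Y.~Zhang, M.~Braun, S.~J.~Glaser, and D.~Sugny,
``Singular extremals for the time-optimal control of dissipative spin $1/2$
particles'', Phys. Rev. Lett. {\bf 104}, 083001 (2010).

\bibitem{Davydov} A.~A.~Davydov, {\it Qualitative Theory of Control Systems}
(American Mathematical Society, Providence, 1994).

\bibitem{BM} U.~Boscain and P.~Mason, ``Time minimal trajectories for a spin
$1/2$ particle in a magnetic field'', J.~Math. Phys. {\bf 47}, 062101 (2006).

\bibitem{Chambrion} T.~Chambrion, ``Periodic excitations of bilinear quantum
systems'', Automatica {\bf 48}, 2040 (2012); arXiv:1103.1130.

\bibitem{BP} A.~Bombrun and J.-B.~Pomet, ``The averaged control system of fast
oscillating control systems'', SIAM J.~Control Optim. {\bf 51}, 2280 (2013);
arXiv:1112.0983.

\bibitem{Burgarth} D.~Burgarth, P.~Facchi, G.~Gramegna, and K.~Yuasa, ``One bound
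to rule them all: from Adiabatic to Zeno'', Quantum {\bf 6}, 737 (2022).

\bibitem{Sion} M.~Sion, ``On general minimax theorems'', Pacific J.~Math.
{\bf 8}, 171 (1958).

\end{thebibliography}

\end{document}
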